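\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}(N,\mathbb C)}
\newcommand{\dT}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Eigenvalues of Brownian Motions on $\mathrm{GL}(N,\mathbb C)$ at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

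\begin{abstract}
Brailovskaya, Cook, Kemp and Parraud proved that, at a fixed time, the empirical law of eigenvalues of a Brownian motion $B$ on $\GL$ converges to the Brown measure of its free counterpart $b$. We prove a quantitative version that holds at all times at once and for every initial matrix $A$. If $\|A\|$ is polynomial in $N$ and $B$ is not the unitary Brownian motion, then with high probability
\[
\sup_{t\ge0}\Big|\int f\,d\mu_{AB(t)}-\int f\,d\mu_{Ab(t)}\Big|\le C\,\frac{\log N}{N}\,\|f\|_N
\]
for all test functions $f$. The norm $\|f\|_N$ is essentially scale invariant, and the rate is optimal for it. As consequences we obtain a local law, uniform convergence of the curve of empirical laws, and a necessary and sufficient condition for regularization of the spectrum at vanishing times.

The main tool is a random flow along which the difference between the matrix and free log potentials is exactly a martingale.
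\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we show that the eigenvalues of Brownian motion on $\GL$ follow their free prediction along the whole trajectory, with an error of order $\log N/N$.

Biane \cite{Biane} introduced the free multiplicative Brownian motion as the candidate large-$N$ limit of this process, and Kemp \cite{Kemp} proved convergence in $*$-distribution. The Brown measure of the limit was computed for unitary initial conditions in \cite{DHK,HZ,HH}. Since the matrices are not normal, none of this implies that the eigenvalues converge. That was proved by Brailovskaya, Cook, Kemp and Parraud \cite{BCKP}, for one fixed time $t>0$ and without a rate.

In \cite[Section 1.7]{BCKP} they ask whether the convergence is locally uniform in time, what happens at times $t_N\to0$, and whether a local law holds down to scale $N^{o(1)-1/2}$. The first and third questions have been studied for unitary Brownian motion started at the identity, where the matrices are normal \cite{MM,AL}. The second is modelled on \'Sniady's theorem for additive noise \cite{Sniady}; see \cite{GWZ,BPZ,VZ} for polynomially small additive noise. The third is modelled on the local circular law \cite{BYY}. We answer all three by means of a single estimate.

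\subsection{Brownian Motions on $\GL$}

Fix $\rho>0$ and $\zeta=|\zeta|e^{2i\theta}$ with $|\zeta|\le\rho$. Let $X,Y$ be independent Hermitian Brownian motions whose entries have variance $t/N$, and set
\[
W=e^{i\theta}(\alpha_+X+i\alpha_-Y),\qquad \alpha_\pm=\sqrt{(\rho\pm|\zeta|)/2}.
\]
The $(\rho,\zeta)$-Brownian motion is the solution of
\[
dB=B\,dW+\tfrac\zeta2B\,dt,\qquad B(0)=I.
\]
Replacing $X,Y$ by free semicircular Brownian motions defines $w$ and $b$. We write
\[
\kappa=\rho+\Ree\zeta\in[0,2\rho].
\]
Thus $\kappa=0$ exactly for the unitary Brownian motion.

For an element $a$ of a tracial $W^*$-probability space and $\eta>0$, let
\[
U_a(z,\eta)=\tfrac12\tau\log\big((a-z)(a-z)^*+\eta^2\big),\qquad U_a(z)=\lim_{\eta\downarrow0}U_a(z,\eta).
\]
These functions are subharmonic in $z$. The Brown measure \cite{Brown} is the compactly supported probability measure $\mu_a$ with $U_a(z)=\int\log|z-\lambda|\,\mu_a(d\lambda)$. For a matrix, with the normalized trace $\tr$, it is the empirical law of eigenvalues. In a product $ab(t)$, the element $a$ is always taken to be free from $b$. In particular a matrix $A$ defines a deterministic measure $\mu_{Ab(t)}$.

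\subsection{Main Result}

For $f\in C_c^2(\C)$ put
\[
\|f\|_\sharp=\sup_z(1+|z|^2)^2|\Delta f(z)|,\qquad
\|f\|_N=\|f\|_\infty+\|\Delta f\|_{L^1}+N^{-2}\|f\|_\sharp .
\]

\begin{theorem}\label{thm.main}
There is a universal constant $C$ with the following property. Let $N\ge2$, $|\zeta|\le\rho$, $A\in\GL$ and $x\ge0$. With probability at least $1-e^{-x}$, for all $t\ge0$ and all $f\in C_c^2(\C)$,
\[
\Big|\int f\,d\mu_{AB(t)}-\int f\,d\mu_{Ab(t)}\Big|\le C\,\frac{\ell(t)}N\,\|f\|_N,
\]
where, with the convention $1/0=\infty$,
\[
\ell(t)=x+\log N+\log_+\min\Big\{\frac1{\rho t},\|A\|\Big\}+\log_+\min\Big\{\rho t,\frac\rho\kappa\Big\}.
\]
\end{theorem}

Take $x=2\log N$. If $\|A\|$ is polynomial in $N$ and $\zeta\ne-\rho$ is fixed, then $\ell(t)=\mathcal O(\log N)$ on all of $[0,\infty)$. For arbitrary $A$ and $\zeta$, the same is true when $\rho t$ and $1/(\rho t)$ are polynomial in $N$.

The theorem contains a local law. The functions $f((z-z_0)/r)$ have bounded norm $\|\cdot\|_N$ for bounded $z_0$ and $1/N\le r\le1$. So smoothed eigenvalue counts are predicted up to $\mathcal O(\log N)$ eigenvalues, simultaneously at all locations, scales and times. No regularity of $\mu_{Ab(t)}$ is assumed, so edges and singular points are included. Where the density is of order one, the estimate is effective for $r\gg\sqrt{\log N/N}$.

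\begin{rem}[Optimality]
No $N$-point configuration achieves a better rate than $\log N/N$. Take $A=I$, $\zeta=0$ and a fixed $t>0$. By \cite{DHK}, the density of $\mu_{b(t)}$ is bounded above and below on some open set. Place $\lfloor\log N\rfloor$ discs of radius $N^{-1/4}$ in this set, at mutual distance at least $N^{-1/4}$. If one of them contains no point, a bump function gives an error of order $N^{-1/2}$. Otherwise pick a point $\lambda_j$ in each. Let $\psi$ be smooth and decreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The function
\[
f(z)=\sum_j\psi\Big(\frac{4\log(N|z-\lambda_j|)}{\log N}\Big)
\]
has $\|f\|_N=\mathcal O(1)$ and $\int f\,d\mu_{b(t)}=\mathcal O(N^{-3/2}\log N)$. Its empirical average is at least $\lfloor\log N\rfloor/N$.

The last term of $\ell(t)$ cannot be dropped, because unitary Brownian motion returns close to $I$ at arbitrarily large times. We do not claim that the last two terms have optimal size, or that the logarithm is needed for one fixed $f$.
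\end{rem}

In the next two results we adopt the hypothesis of \cite{BCKP}: the matrices $B_0=B_0^N\in\GL$ are independent of $B$ and converge a.s.\ in $*$-distribution to an operator $b_0$. The parameters $\rho,\zeta$ are fixed.

\begin{cor}[Convergence of paths]\label{cor.paths}
Let $0<t_0<t_1<\infty$. Almost surely, for every $f\in C_c(\C)$,
\[
\sup_{t_0\le t<t_1}\Big|\int f\,d\mu_{B_0B(t)}-\int f\,d\mu_{b_0b(t)}\Big|\to0 .
\]
If $\zeta\neq-\rho$ and $\ker b_0=0$, this also holds with $t_1=\infty$.
\end{cor}

A single time gives the main theorem of \cite{BCKP}. For the second result, let $\mu_a^\eta=\frac1{2\pi}\Delta U_a(\cdot,\eta)$.

\begin{cor}[Vanishing times]\label{cor.small}
Let $t_N>0$ tend to $0$, at any speed. Almost surely,
\[
\mu_{B_0B(t_N)}-\mu_{B_0}^{\sqrt{t_N}}\to0\quad\text{in the sense of distributions.}
\]
Hence $\mu_{B_0B(t_N)}\to\mu_{b_0}$ if and only if $\mu_{B_0}^{\sqrt{t_N}}\to\mu_{b_0}$. There is a deterministic sequence $t_N^*\to0$ such that this convergence holds a.s.\ whenever $t_N\ge t_N^*$.
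\end{cor}

\subsection{Ideas of the Proof}

\subsubsection{Midpoint characteristics}
The regularized potential of $Ab(t)$ solves a Hamilton--Jacobi equation, as discovered in \cite{DHK} and developed in \cite{HZ,HH}. The potential of $AB(t)$ solves the same equation up to a martingale. The Hamiltonian is quadratic in the gradient. So if we transport by the \emph{average} of the two characteristic velocities, the difference of the potentials has no drift. Its quadratic variation, and the expansion rate of the flow, are both controlled by a clock that only reaches $\mathcal O(\log N)$.

Averaging coefficients is a classical device for proving uniqueness for first-order equations. Characteristics were used to prove Hermitian and unitary local laws in \cite{HL,vSW,AL}, and those of \cite{vSW} are random.

\subsubsection{Large times}
Backward characteristics converge exponentially fast to a line on which the potential only sees the singular values of $AB(t)$. On this line the equation reduces to Burgers' equation, and errors are damped.

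\subsubsection{Exceptional times}
At each time the least singular value of $AB(t)-z$ is small with low probability, but this does not survive a union bound over time. We show that being small at many points $z$ at once forces an increment of $B$ to lie near an algebraic set of high codimension. To estimate that probability we replace a short increment by a Gaussian matrix. This last step follows \cite{BCKP}, and in turn \cite{RV}, though a crude version suffices here.

\section{Preliminaries and Background}

By rescaling time we assume from now on that $\rho=1$. We may assume that $N$ exceeds a large universal constant, since otherwise Theorem \ref{thm.main} is trivial. Constants $C$, and those implicit in $\mathcal O(\cdot)$ and $\lesssim$, are universal unless stated otherwise. We write $\sigma_1\ge\dots\ge\sigma_N$ for singular values, and
\[
M_t=AB(t),\qquad m_t=Ab(t),\qquad \Omega_K=\{z:e^{-K/8}\le|z|\le e^{K/8}\}.
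\]
The Burkholder--Davis--Gundy inequality in Hilbert--Schmidt norm and Gr\"onwall's lemma give, for $s\le1$ and $p\ge1$,
\begin{equation}\label{eq.mom}
\E\sup_{u\le s}\|B(u)-I\|^p\le C_p(Ns)^{p/2},\qquad
\E\|B(s)-I-W(s)\|^p\le C_p(\sqrt N s)^p .
\end{equation}
Likewise $\|b(s)-1\|\le C\sqrt s$, by the free Burkholder--Gundy inequality \cite[Theorem 3.2.1]{BS}.

\subsection{Regularized Potentials}

Let $\mathcal H$ be the cone of positive definite $2\times2$ matrices. The metric
\[
\dT(h,h')=\inf\{s:e^{-s}h\le h'\le e^sh\}
\]
is invariant under $h\mapsto ghg^*$. For Hermitian $k$ put $\|k\|_h=\|h^{-1/2}kh^{-1/2}\|_{\rm HS}$. Also put $\chi(h)=|h_{12}|^2/\det h$, so that $1+\chi=h_{11}h_{22}/\det h$.

Given $a$, let $V$ be the row $(V_1,V_2)=(a,1)$, and define
\[
Q=VhV^*=h_{11}aa^*+h_{12}a+h_{21}a^*+h_{22},\qquad S_a(h)=\tau\log Q .
\]
Then
\[
U_a(z,\eta)=\tfrac12S_a(h(z,\eta)),\qquad
h(z,\eta)=\begin{pmatrix}1&-\bar z\\-z&|z|^2+\eta^2\end{pmatrix},\qquad \chi(h(z,\eta))=\frac{|z|^2}{\eta^2}.
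\]
The differential of $S_a$ is $k\mapsto\sum k_{ij}p_{ij}$, where $p_{ij}=\tau(Q^{-1}V_iV_j^*)$. Set
\begin{gather*}
Y=h_{11}a^*+h_{12},\qquad R=YQ^{-1}a,\qquad q=\tau(R)=h_{11}p_{11}+h_{12}p_{12},\\
\Lambda_a=h_{11}p_{11}+h_{22}p_{22},\qquad H^0=p_{11}p_{22}\det h,\qquad H=H^0+\Ree\big(\zeta q(1-q)\big).
\end{gather*}
Direct multiplication shows that $Y^*Y=h_{11}Q-\det h$. In particular
\begin{equation}\label{eq.YY}
\tau(YQ^{-1}Y^*)=h_{11}-p_{22}\det h .
\end{equation}

\begin{lemma}\label{lem.basic}
For all $a,a'$ and $h,h'\in\mathcal H$, the following hold.
\begin{enumerate}
\item[(a)] $\frac12\le\Lambda_a\le2(1+\chi)$, $\ 4(1+\chi)H^0\le\Lambda_a^2$, and $|q|^2\le\tau(R^*R)\le\Lambda_a$.
\item[(b)] The derivative of $q$ in a direction $k$ has modulus at most $\|k\|_h\sqrt{H^0}$.
\item[(c)] The difference $D=S_a-S_{a'}$ satisfies $|D(h)-D(h')|\le2\dT(h,h')$ and
\[
|D(h)-D(\diag(1,h_{22}/h_{11}))|\le2\sqrt{\chi(h)}.
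\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h^\circ=\diag(h_{11},h_{22})$ and $\vartheta=\sqrt{\chi/(1+\chi)}$. Then $(1-\vartheta)h^\circ\le h\le(1+\vartheta)h^\circ$. Since $\Lambda_a=\tau(Q^{-1}Vh^\circ V^*)$, it lies between $1/(1+\vartheta)$ and $1/(1-\vartheta)\le2(1+\chi)$. The second claim in (a) is the arithmetic-geometric mean inequality. The third follows from $Y^*Y\le h_{11}Q$.

For (b), let $P=V^*Q^{-1}V$. Then $PhP=P$ and $R=(hP)_{11}$. The derivative of $hP$ is $(1-hP)kP$. By the Cauchy--Schwarz inequality, the trace of its $(1,1)$ entry has modulus at most
\[
\|k\|_h\,\tau\big((h-hPh)_{11}\big)^{1/2}\,\tau(P_{11})^{1/2}.
\]
This equals $\|k\|_h\sqrt{H^0}$ by \eqref{eq.YY}.

Part (c) holds because $S_a$ is monotone in $h$, $S_a(\lambda h)=S_a(h)+\log\lambda$, and $\log\frac{1+\vartheta}{1-\vartheta}=2\operatorname{arsinh}\sqrt\chi$.
\end{proof}

\begin{lemma}\label{lem.ito}
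For fixed $h$ and any $a$,
\[
dS_{M_t}(h)=H\,dt+2\Ree\tr(R\,dW),\qquad \partial_tS_{ab(t)}(h)=H,
\]
where $H$ and $R$ are computed from $M_t$ in the first equation and from $ab(t)$ in the second. For an adapted matrix $F$, the martingale $2\Ree\int\tr(F\,dW)$ has quadratic variation of rate $2N^{-2}(\tr F^*F+\Ree(\zeta\tr F^2))$.
\end{lemma}

\begin{proof}
The It\^o rules are $dW\,F\,dW^*=dW^*F\,dW=\tr(F)\,dt$ and $dW\,F\,dW=\zeta\tr(F)\,dt$. We have $dQ=dM\,Y+Y^*dM^*+h_{11}MM^*dt$. Therefore
\begin{align*}
\tr(Q^{-1}dQ)&=2\Ree\tr(R\,dW)+\big(\Ree(\zeta q)+h_{11}p_{11}\big)dt,\\
\tfrac12\tr(Q^{-1}dQ\,Q^{-1}dQ)&=\big(\Ree(\zeta q^2)+p_{11}\tr(YQ^{-1}Y^*)\big)dt .
\end{align*}
Subtract and use \eqref{eq.YY}. The quadratic variation is read off from the covariance of the entries of $W$.

In the free case the same It\^o rules hold, and stochastic integrals have trace zero \cite{BS}. The spectrum of $Q$ stays in a compact subset of $(0,\infty)$ on bounded time intervals. So we may expand $\log Q$ in a power series about a large constant, and the same computation applies.
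\end{proof}

\subsection{From Potentials to Measures}

Let $\mathsf s(dz)=\pi^{-1}(1+|z|^2)^{-2}d^2z$ be the spherical probability measure. Note that $\mathsf s(\Omega_K^c)\le2e^{-K/4}$.

\begin{lemma}\label{lem.girko}
Let $\mu,\nu$ be compactly supported measures of mass at most one, with log potentials $U_\mu,U_\nu$. Suppose that $|U_\mu-U_\nu-c|\le\cE$ outside a set of $\mathsf s$-measure at most $\eps^2\le\frac12$, for some constant $c$. Then
\[
\Big|\int f\,d(\mu-\nu)\Big|\le\cE\|\Delta f\|_{L^1}+C\eps(1+\cE)\|f\|_\sharp .
\]
\end{lemma}

\begin{proof}
The functions $z\mapsto\log|z-\lambda|-\frac12\log(1+|\lambda|^2)$ are bounded in $L^2(\mathsf s)$, uniformly in $\lambda$. So $\|U_\mu-U_\nu-c'\|_{L^2(\mathsf s)}\le C$ for some constant $c'$, and necessarily $|c-c'|\le\cE+C$. Now write $\int f\,d(\mu-\nu)=\frac1{2\pi}\int(U_\mu-U_\nu-c)\Delta f$, and apply the Cauchy--Schwarz inequality on the exceptional set.
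\end{proof}

\section{Comparison along Characteristics}

\subsection{The Midpoint Flow}

Consider two processes, each of the form $M_t$ or $ab(t)$, and let $D_t$ be the difference of their functions $S$. Let $\hat p_{ij}$, $\hat q$ and $\Lambda$ denote the averages of $p_{ij}$, $q$ and $\Lambda_a$ over the two processes. With $\Pi=\diag(1,0)$, define
\[
\omega=\zeta(\tfrac12-\hat q),\qquad v^0=\det h\cdot\diag(\hat p_{22},\hat p_{11}),\qquad v=v^0+\omega\Pi h+\bar\omega h\Pi .
\]
The field $v(t,h)$ is adapted, continuous in $t$ and smooth in $h$. A \emph{characteristic} is a solution of $\dot h_t=-v(t,h_t)$. Its \emph{clock} on a time interval is $L=\int\Lambda\,dt$.

Since $H$ is quadratic in $p$, the two Hamiltonians satisfy
\begin{equation}\label{eq.mid}
H(h,p)-H(h,p')=\sum_{i,j}v_{ij}(p_{ij}-p'_{ij}).
\end{equation}
By Lemma \ref{lem.ito}, if both processes are free, then $D_t(h_t)$ is constant. If they are $M_t$ and $m_t$, and $h_t$ starts from a deterministic point, then
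\begin{equation}\label{eq.mart}
d\big[D_t(h_t)\big]=2\Ree\tr(R\,dW),\qquad d\langle D_\cdot(h_\cdot)\rangle_t\le8N^{-2}\Lambda\,dt .
\end{equation}

\begin{lemma}\label{lem.flow}
Let $(h_s)$ be a characteristic on an interval of length $T$, with clock $L$ and final value $h$.
\begin{enumerate}
\item[(a)] We have $\dot\chi=\Lambda\chi\ge\chi/2$ and $L\le2T+\log\big(1+2T(1+\chi(h))\big)$.
\item[(b)] We have $\dT(h_s,h)\le C(T+L)+2\log\big(1+2\sqrt{TL(1+\chi(h))}\big)$. The same holds with the initial value in place of $h$.
\item[(c)] Let $(h'_s)$ be another characteristic and $u=\|h_s'-h_s\|_{h_s}$. While $u\le\frac12$, we have $|\dot u|\le C\Lambda(h_s)u$ and $\Lambda(h_s')\le3\Lambda(h_s)$.
\end{enumerate}
In particular, backward characteristics exist down to time $0$, and forward characteristics exist as long as their clock is finite.
\end{lemma}

\begin{proof}
(a) We have $\Tr(h^{-1}v^0)=\Lambda$. Hence
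\begin{equation}\label{eq.det}
\tfrac d{ds}\log\det h_s=-\Lambda-2\Ree\omega,\qquad \dot h_{12}=-\omega h_{12},
\end{equation}
which gives $\dot\chi=\Lambda\chi$. Since $\Lambda\le2(1+\chi)$, we get $\Lambda\le2+\frac d{ds}\log(1+\chi)$ and $\frac d{ds}(1+\chi)^{-1}\ge-2$. Integrating these two inequalities proves the bound on $L$.

(b) Let $g_s=\diag(\exp\int^s\omega,1)$, with the integral based at the time at which the characteristic equals $h$. Then $\frac d{ds}(g_sh_sg_s^*)=-g_sv^0g_s^*$. Since $0\le v^0\le\Lambda h_s$, we obtain $\dT(g_sh_sg_s^*,h)\le L$. Lemma \ref{lem.basic}(a) gives $|\omega|\le2\sqrt\Lambda$, so $\int|\omega|\le2\sqrt{TL}\le T+L$. Also
\begin{equation}\label{eq.Pi}
\|h^{-1/2}\Pi h^{1/2}\|_{\rm HS}=\sqrt{1+\chi(h)} .
\end{equation}
Thus $\|h^{-1/2}g_s^{\pm1}h^{1/2}\|\le1+2e^{T+L}\sqrt{TL(1+\chi(h))}$. Twice the logarithm of this quantity bounds $\dT(g_shg_s^*,h)$, and (b) follows.

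(c) Since $(1-u)h_s\le h_s'\le(1+u)h_s$, each of $h_{ii}$, $p_{ii}$ and $\det h$ changes by a factor $1+\mathcal O(u)$ along the segment from $h_s$ to $h_s'$. This gives $\Lambda(h'_s)\le\frac{1+u}{1-u}\Lambda(h_s)$ and $\|v^0(h'_s)-v^0(h_s)\|_{h_s}\le Cu\Lambda$. By Lemma \ref{lem.basic}(a),(b),
\[
|\omega(h'_s)-\omega(h_s)|\le Cu\Lambda/\sqrt{1+\chi}.
\]
Apply the congruence by $g_s$ to both curves, which does not change $u$. Up to this congruence, their velocities become $-v^0(h_s)$ and $-v^0(h_s')-\delta\,\Pi h_s'-\bar\delta\,h_s'\Pi$, where $\delta=\omega(h_s')-\omega(h_s)$. By \eqref{eq.Pi} they differ by at most $Cu\Lambda$ in the norm $\|\cdot\|_{h_s}$. That norm itself varies at relative rate at most $\Lambda$. This proves (c).
\end{proof}

\subsection{A Free Wegner Estimate}

An estimate of the following kind is given in \cite{BCKP} for $a=1$ and $z$ off the boundary of the support. We need it uniformly.

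\begin{prop}\label{prop.wegner}
For every $a$, $t>0$, $z\ne0$ and $\eta>0$,
\[
0\le U_{ab(t)}(z,\eta)-U_{ab(t)}(z)\le(2+t^{-1/2})\,\eta/|z| .
\]
\end{prop}

\begin{proof}
Take both processes equal to $ab(t)$, and consider the characteristic on $[0,t]$ ending at $h(z,\eta)$. Now $v=\partial_pH$. Differentiating $\partial_tS=H$ in $h$ shows that $\dot p_{ii}=\partial H/\partial h_{ii}$ along the characteristic. That is,
\[
\dot p_{11}=(h_{22}p_{22}+2\Ree\omega)p_{11},\qquad \dot p_{22}=h_{11}p_{11}p_{22}.
\]
By \eqref{eq.det}, $H^0$ is conserved. Lemma \ref{lem.basic}(a) gives $\dot\chi\ge2\sqrt{H^0}\chi^{3/2}$, whence $\chi(h_0)^{-1/2}\ge t\sqrt{H^0}$. The same lemma gives $H^0\le1+\chi(h_0)$. So $H^0\le1+1/(t^2H^0)$, and therefore $H^0\le1+1/t$.

At the final point put $n=\eta^2\tau(Q^{-1})\le1$, so that $H^0=np_{11}$. Writing $ab(t)=z+(ab(t)-z)$, we find
\[
\sqrt{p_{11}}=\|Q^{-1/2}ab(t)\|_{L^2(\tau)}\ge|z|\sqrt n/\eta-1 .
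\]
Hence $|z|n/\eta\le\sqrt{H^0}+1\le2+t^{-1/2}$. Since $n/\eta=\partial_\eta U_{ab(t)}(z,\eta)$, the claim follows by integration.
\end{proof}

\subsection{The Martingale Estimate}

From now on $D_t=S_{M_t}-S_{m_t}$ unless stated otherwise. Note that $D_0=0$.

\begin{prop}\label{prop.mart}
Fix $n\ge0$, $h\in\mathcal H$, $K\ge\log N$ and $0<T\le K$ with $T(1+\chi(h))\le e^K$. With probability at least $1-e^{-K}$, for every $t\in[n,n+T]$, the characteristic with $h_t=h$ satisfies
\[
\dT(h_n,h)\le CK,\qquad|D_t(h)-D_n(h_n)|\le CK/N .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem.flow}(a),(b), each of these characteristics has clock at most $C_0K$ and satisfies $\dT(h_n,h)\le C_0K$. They are not adapted, so we approximate them by adapted ones.

The ball $\{\dT(\cdot,h)\le C_0K\}$ is congruent to $\{k:e^{-C_0K}I\le k\le e^{C_0K}I\}$. So for any constant $C'$ there is a deterministic set $\mathcal N$ of $e^{C''K}$ points such that every $k$ in the ball has some $k'\in\mathcal N$ with $\|k'-k\|_k\le e^{-C'K}$. Start a forward characteristic $h'_s$ at time $n$ from each point of $\mathcal N$, and stop it when its clock reaches $4C_0K$. By \eqref{eq.mart} and the exponential martingale inequality,
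\[
\P\Big(\sup_s|D_s(h'_s)-D_n(h'_n)|\ge yK/N\Big)\le2\exp\big(-y^2K/(64C_0)\big).
\]
For a large constant $y$, none of these events occurs, with probability at least $1-e^{-K}$.

Given $t$, choose $h_n'\in\mathcal N$ close to $h_n$. If $C'$ is large, Lemma \ref{lem.flow}(c) shows that $\|h_s'-h_s\|_{h_s}\le1/N$ on $[n,t]$, and that $h'$ is not stopped by time $t$. Lemma \ref{lem.basic}(c) transfers the bound from $h'$ to $h$.
\end{proof}

\section{Estimates at Large Times}

\subsection{The Diagonal Equation}

For $r\in\R$ we write $S_a(r)$, $q_a(r)$ and $D_t(r)$ for the values at $h=\diag(1,e^r)$. There $R=a^*a(a^*a+e^r)^{-1}$ lies between $0$ and $1$, and
\[
S_a'=1-q_a,\qquad S_a''=\Gamma_a:=\tau(R(1-R))\in[0,\tfrac14],\qquad H=\kappa q_a(1-q_a).
\]
So $q_{ab(t)}$ solves $\partial_tq+\kappa(1-2q)\partial_rq=0$. It is constant along the \emph{lines}
\[
r_t=r_0+\kappa t(1-2q_a(r_0)).
\]
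The map $r_0\mapsto r_t$ is an increasing bijection of $\R$ with derivative $1+2\kappa t\Gamma_a(r_0)$. Consequently
\begin{equation}\label{eq.oleinik}
\Gamma_{ab(t)}\le1/(2\kappa t).
\end{equation}
Put $E_t=q_{M_t}-q_{m_t}=-D_t'$. Lemma \ref{lem.ito} and its derivative in $r$ show that, along the lines for $m_t$,
\begin{align}
d[E_t(r_t)]&=-2\kappa\Gamma_{M_t}E_t\,dt+2\Ree\tr\big(R(1-R)\,dW\big),\label{eq.E}\\
d[D_t(r_t)]&=-\kappa E_t^2\,dt+2\Ree\tr(R\,dW).\label{eq.D}
\end{align}
For two free processes, \eqref{eq.E} holds without the martingale. Therefore
\begin{equation}\label{eq.contract}
\sup_r|q_{ab(t)}-q_{a'b(t)}|\le\sup_r|q_a-q_{a'}| .
\end{equation}

\begin{prop}\label{prop.axis}
Let $\ell\ge\log N$.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-\ell}$, we have $E_*:=\sup_{t\ge0,\,r\in\R}|E_t(r)|\le C\sqrt\ell/N$.
\item[(b)] Fix $t$ with $\kappa t\le N$. With probability at least $1-2e^{-\ell}$, we have $|D_t(r)-D_t(0)|\le C\ell/N$ for all $|r|\le\ell$.
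\end{enumerate}
\end{prop}

\begin{proof}
Put $\Xi=N(N+2+\ell)$.

\textbf{Step 1: part (a) for $\kappa t\le N\Xi$.} Along a line, let $X=NE_t(r_t)$ and $\gamma=\kappa\Gamma_{M_t}(r_t)$. By \eqref{eq.E}, $X$ has drift $-2\gamma X$ and quadratic variation of rate at most $\gamma/2$. So $e^{X^2}$ has drift at most $\gamma(\frac12-3X^2)e^{X^2}\le\kappa$. Thus $e^{X^2}+N\Xi-\kappa t$ is a nonnegative supermartingale on this time range, and
\[
\P(\sup X^2\ge y)\le(1+N\Xi)e^{-y}.
\]
Apply this with $y=C\ell$ to the $N-1$ lines on which $q_{m_t}=j/N$. The bound extends to all $r$, because $q_{M_t}$ and $q_{m_t}$ decrease from $1$ to $0$.

\textbf{Step 2: part (a) for $\kappa t\ge N\Xi$.} We use the computation behind Newman's formula for Lyapunov exponents \cite{Newman}. Let $\mathcal I$ be a set of $k\geq1$ rows, and let $\Delta_{\mathcal I}(t)$ be the corresponding principal minor of $M_tM_t^*$. Let $P$ be the orthogonal projection onto the span of these rows. As in Lemma \ref{lem.ito},
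\[
d\log\Delta_{\mathcal I}=\kappa\,\frac{k(N-k)}N\,dt+2\Ree\Tr(P\,dW).
\]
The last term is a Brownian motion with variance $2\kappa k/N\le2\kappa$ per unit time. The probability that its modulus ever exceeds $\Xi+\kappa t/N$ is at most $2e^{-\Xi/N}$. So, with probability at least $1-e^{-\ell}/2$, this happens for none of the sets $\mathcal I$.

Let $\Sigma$ be the concave piecewise linear function on $[0,1]$ that interpolates the values $\Sigma(k/N)=\frac1N\sum_{i\le k}\log\sigma_i(A)^2$. The sum $\sum_{|\mathcal I|=k}\Delta_{\mathcal I}(0)$ lies between $e^{N\Sigma(k/N)}$ and $2^Ne^{N\Sigma(k/N)}$. Moreover
\[
\det(M_tM_t^*+e^r)=\sum_{\mathcal I}\Delta_{\mathcal I}(t)e^{(N-|\mathcal I|)r},
\]
where $\Delta_\emptyset=1$. It follows that $S_{M_t}=\Phi_t+\mathcal O(\kappa t/N^2)$, where
\[
\Phi_t(r)=\max_{0\le y\le1}\big\{\Sigma(y)+\kappa ty(1-y)+(1-y)r\big\}.
\]
Here we used that restricting $y$ to multiples of $1/N$ changes the maximum by at most $\kappa t/N^2$.

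On the free side, $\inf_r\{S_{m_t}(r)-(1-y)r\}$ is attained on the line where $q_{m_t}=y$. It therefore grows at rate $\kappa y(1-y)$. At $t=0$ it lies between $\Sigma(y)$ and $\Sigma(y)+\log2$, since $\Phi_0(r)=\tr\log\max(AA^*,e^r)$. By convex duality, $S_{m_t}=\Phi_t+\mathcal O(1)$. Hence $|D_t|\le C\kappa t/N^2$ on $\R$.

Finally, compare the difference quotients of the convex functions $S_{M_t}$ and $S_{m_t}$ with step $\kappa t/N$. By \eqref{eq.oleinik} this gives $|E_t|\le C/N$.

\textbf{Step 3: part (b).} Work on the event in (a). For an integer $|j|\le\ell$, subtract \eqref{eq.D} along the lines $r_u$ and $r'_u$ that end at $j$ and $0$ at time $t$. The drift contributes at most $\kappa tE_*^2\le C\ell/N$. The difference $R(r_u)-R(r_u')$ is semidefinite, with norm at most one. So the quadratic variation is at most
\[
\frac{2\kappa}{N^2}\int_0^t|q_{M_u}(r_u)-q_{M_u}(r'_u)|\,du
\le\frac{2\kappa t}{N^2}\big(|q_{m_t}(j)-q_{m_t}(0)|+2E_*\big)\le\frac{C\ell}{N^2},
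\]
by \eqref{eq.oleinik}. The exponential martingale inequality and a union bound over $j$ prove (b) at integers. Part (a) extends it to all $|r|\le\ell$.
\end{proof}

\subsection{Comparison of the Regularized Potentials}

For $t>0$, let $\hat t$ be the largest number $2^{-j}$, with $j\ge0$ an integer, that does not exceed $t$. The \emph{windows} are the intervals $[2^{-j},2^{1-j})$ and $[j,j+1)$ for $j\ge1$. On each window, $\hat t$ is constant and equals the length of the window. The interval
\[
\mathcal T_K=[\exp(-e^K),e^K]
\]
meets at most $3e^K$ windows.

\begin{prop}\label{prop.reg}
Let $\alpha\ge1$, $K\ge200\log N$ and $\eps\in[e^{-\alpha K},1]$. With probability at least $1-e^{-K}$, for every $t\in\mathcal T_K$ there is a constant $c_t$ such that, with $\eta=\eps|z|\sqrt{\hat t}$,
\[
|U_{M_t}(z,\eta)-U_{m_t}(z,\eta)-c_t|\le C_\alpha K\big(N^{-1}+\mathbf 1_{\kappa t>N}E_*\big)
\]
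for all $z\in\Omega_K$ outside a set of area $e^{-K}$.
\end{prop}

\begin{proof}
For the window $[j,j+1)$ put $n=\max\{0,j-\lceil4(\alpha+1)K\rceil\}$. For the other windows put $n=0$. Let $T$ be the time from $n$ to the end of the window, and let $h=h(z,\eta)$. Then $\chi(h)=1/(\eps^2\hat t)$, so Proposition \ref{prop.mart} applies with $C_\alpha K$ in place of $K$. For each window and each $z$ it fails with probability at most $e^{-5K}$. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-2K}$ it holds in every window, for all $z\in\Omega_K$ outside a set of area $e^{-K}$.

If $n=0$, then $D_n=0$ and we take $c_t=0$. If $n>0$, Lemma \ref{lem.flow}(a) gives $\chi(h_n)\le e^{-2K}$. By Lemma \ref{lem.basic}(c),
\[
D_t(h)=D_n(r)+\mathcal O_\alpha(K/N)\quad\text{for some }|r|\le C_\alpha K .
\]
Take $c_t=D_n(0)/2$. We always have $|D_n(r)-D_n(0)|\le|r|E_*$. If $\kappa t\le N$, we use Proposition \ref{prop.axis}(b) instead, with $\ell=C_\alpha K$ and a union bound over $n\le e^K$.
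\end{proof}

\subsection{Gaps in the Singular Values}

The next lemma handles matrices that have few singular values of moderate size.

\begin{lemma}\label{lem.gap}
Let $K\ge200\log N$ and $\eps\in[e^{-K/6},1]$. Suppose that $M$ has $k$ singular values in $[e^{1-K},e^{K-1}]$ and $n_0$ singular values below $e^{1-K}$. Then, for some constant $c$ and all $z\in\Omega_K$,
\[
U_M(z,\eps|z|)=c+\frac{n_0}N\log|z|+\mathcal O\big((k+1)K/N\big).
\]
\end{lemma}

\begin{proof}
After a unitary conjugation, $M$ is $\diag(\sigma_i)$ times a unitary matrix. Let $T_z$ be diagonal, with $i$th entry $\sigma_i$ if $\sigma_i\ge|z|$ and $z$ otherwise. Put $V_z=(T_z^{-1}M,\,zT_z^{-1})$ and $Q_z=V_zh(1,\eps)V_z^*$. Then
\[
U_M(z,\eps|z|)=\tfrac1N\log|\det T_z|+\tfrac12\tr\log Q_z .
\]
The first term equals a constant plus $\frac{n_0}N\log|z|+\mathcal O(kK/N)$.

Since $I\le V_zV_z^*\le2I$, the spectrum of $Q_z$ lies in $[\eps^2/3,6]$. After deleting the $k$ rows of the intermediate singular values, $V_z-V_1$ has norm $\mathcal O(e^{-7K/8})$. So $Q_z-Q_1$ is the sum of a matrix of rank at most $2k$ and a matrix of norm $\mathcal O(e^{-7K/8})$. By interlacing,
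\[
|\tr\log Q_z-\tr\log Q_1|\lesssim kK/N+\eps^{-2}e^{-7K/8}\lesssim(k+1)K/N.\qedhere
\]
\end{proof}

\section{Estimates on Small Singular Values}

\begin{prop}\label{prop.ssv}
There are universal constants $J,C_1$ such that, for each $K\ge200\log N$, the following holds with probability at least $1-e^{-K}$. Let $t\in\mathcal T_K$, and suppose that either
\begin{enumerate}
\item[(i)] $\|M_t\|\le e^K$, or
\item[(ii)] $t\ge e^{-K}$ and $M_t$ has at least $J$ singular values in $[e^{-K},e^K]$.
\end{enumerate}
Then the set $\{z\in\Omega_K:\sigma_N(M_t-z)\le e^{-C_1K}\sqrt{\hat t}\,\}$ has area at most $e^{-K}$.
\end{prop}

Call a set $Z\subset\GL$ \emph{$c$-thin} if it has complex codimension at least $c$ and is the common zero set in $\GL$ of polynomials of degree at most $N$. The proof rests on two lemmas, which are proved in Appendix \ref{app}. Distances between matrices are in operator norm.

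\begin{lemma}\label{lem.tube}
If $Z$ is $c$-thin, $0<s\le1$ and $r>0$, then
\[
\P\big(\|B(s)-I\|\le\tfrac12,\ \dist(B(s),Z)\le r\big)\le N^{C_c}(r/\sqrt s)^{c/4}.
\]
\end{lemma}

\begin{lemma}\label{lem.det}
Let $k=64$. There are universal constants $\beta\in(0,\frac12]$ and $C$ with the following property. Let $M\in\GL$, $\Theta\ge2$ and $0<\delta\le\Theta^{-C}$. Let $z_1,\dots,z_k$ be such that all $|z_j|$, and all $|z_i-z_j|$ with $i\ne j$, lie in $[\Theta^{-1},\Theta]$. Then
\[
Z_0=\{g\in\GL:\det(gM-z_j)=0\text{ for all }j\}
\]
is $k$-thin. Suppose that $\|g-I\|\le\frac12$ and $\sigma_N(gM-z_j)\le\delta$ for all $j$.
\begin{enumerate}
\item[(a)] If $\|M\|\le\Theta$, then $\dist(g,Z_0)\le\Theta^C\delta$.
\item[(b)] If $M$ has at least $J$ singular values in $[\Theta^{-1},\Theta]$, then either $\dist(g,Z_0)\le\sqrt\delta$ or $\dist(g,Z_d)\le\delta^\beta$ for some $1\le d<k$. Here $Z_1,\dots,Z_{k-1}$ are $J$-thin sets that depend only on $M$ and $\delta$.
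\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.ssv}]
Let $J=\lceil32/\beta\rceil$ and $\delta=e^{-(C_1-1)K}$. The constants $C$ below do not depend on $C_1$, which is chosen last. Call $z$ \emph{bad at time $t$} if $t$ satisfies (i) or (ii) and $z$ belongs to the set in the statement.

Fix $z_1,\dots,z_k\in\Omega_K$ at mutual distance at least $e^{-K}$. Divide each window, of length $T$ say, into $\lceil\delta^{-3}\rceil$ equal cells. Fix a cell with left endpoint $t'$, and put $s=\delta^\beta T$. For $t$ in the cell write
\[
M_t=Mgg_t,\qquad M=M_{t'-s},\quad g=B(t'-s)^{-1}B(t'),\quad g_t=B(t')^{-1}B(t).
\]
The matrix $g$ is independent of $M$ and has the law of $B(s)$. By \eqref{eq.mom}, outside an event of probability $N^C\delta^4$ we have $\|g-I\|\le\frac12$ and $\|g_t-I\|\le\delta^{5/4}\sqrt T$ throughout the cell.

Suppose that these bounds hold and that all $z_j$ are bad at some $t$ in the cell. Since $Mg-z=(M_t-z)g_t^{-1}+z(g_t^{-1}-I)$, and $gM$ is conjugate to $Mg$ by $g$, we obtain
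\[
\sigma_N(gM-z_j)\le3\sigma_N(Mg-z_j)\le\delta\sqrt T .
\]
The singular values of $M$ are within a factor $4$ of those of $M_t$. We apply Lemma \ref{lem.det} with $\Theta=4e^K$. In case (i) we use part (a), with $\delta\sqrt T$ in place of $\delta$. In case (ii) we use part (b), and note that $T\ge e^{-K}/2$. In both cases, $g$ lies within $e^{CK}\delta^{1/4}\sqrt s$ of $Z_0$, or within $e^{CK}\delta^{\beta/2}\sqrt s$ of a $J$-thin set $Z_d$. By Lemma \ref{lem.tube}, applied conditionally on $M$, this has probability at most $e^{CK}\delta^4$.

Summing over cells, the probability that $z_1,\dots,z_k$ are all bad at a common time is at most $e^{CK}\delta$. So the set of separated $k$-tuples with this property has expected volume at most $e^{CK}\delta$. If at some time the bad points have area exceeding $e^{-K}$, then this volume is at least $(e^{-K}-k\pi e^{-2K})^k\ge e^{-2kK}$. Markov's inequality completes the proof once $C_1$ is large.
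\end{proof}

\section{Convergence of Eigenvalues}

\subsection{Proof of Theorem \ref{thm.main}}

Put $\ell_0=x+\log N$. We work on the event that $E_*\le C\sqrt{\ell_0}/N$ and that, for every integer $K\ge200\ell_0$, the following hold:
\begin{itemize}
\item the conclusion of Proposition \ref{prop.ssv};
\item the conclusion of Proposition \ref{prop.reg}, for $\eps=e^{-(C_1+1)K}$ and for $\eps=e^{-K/8}$;
\item $\|B(t)\|\le e^{K/2}$ for $t\le1$, and $\|B(t)-I\|\le\exp(-e^K/4)$ for $t\le\exp(-e^K)$.
\end{itemize}
By Proposition \ref{prop.axis}(a) and \eqref{eq.mom}, this event has probability at least $1-e^{-x}$. Fix $t$, and write $\ell=\ell(t)$.

Suppose that $t\in\mathcal T_K$ satisfies (i) or (ii) of Proposition \ref{prop.ssv}, and let $\eta=e^{-(C_1+1)K}|z|\sqrt{\hat t}$. For $z\in\Omega_K$ outside a set of area $e^{-K}$,
\[
0\le U_{M_t}(z,\eta)-U_{M_t}(z)\le\frac{\eta^2}{2\sigma_N(M_t-z)^2}\le\frac1N .
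\]
Proposition \ref{prop.wegner} gives the bound $1/N$ for $m_t$ as well. So, by Proposition \ref{prop.reg}, there is a constant $c$ such that, outside a set of $\mathsf s$-measure $Ce^{-K/4}$,
\begin{equation}\label{eq.pot}
|U_{M_t}-U_{m_t}-c|\le\begin{cases}CK/N&\text{if }\kappa t\le N,\\ CK\ell/N&\text{in general.}\end{cases}
\end{equation}
If we can take $K\le C\ell$ and $\kappa t\le N$, then Lemma \ref{lem.girko} yields the theorem, because $e^{-K/8}\le N^{-25}$.

\textbf{Case 1: $t\le1$ and $t\|A\|\le1$.} Take $K=\lceil200\ell\rceil$, so that $\|A\|\le e^{K/200}$. If $t\ge\exp(-e^K)$, then (i) holds and we are done.

For smaller $t$ we verify \eqref{eq.pot} directly. If $z\in\Omega_K$ is at distance at least $e^{-K}$ from the eigenvalues of $A$, then
\[
\|(A-z)^{-1}\|\le\|A-z\|^{N-1}/|\det(A-z)|\le e^{2KN}.
\]
Both $M_t-z$ and $m_t-z$ are therefore of the form $(A-z)(1+y)$, with $\|y\|\le Ce^{3KN}\exp(-e^K/4)\le1/N$. So both potentials equal $U_A(z)+\mathcal O(1/N)$.

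In the remaining cases put $K_0=\lceil200(\ell_0+|\log t|)\rceil$. The definition of $\ell$ gives
\begin{equation}\label{eq.K0}
K_0\le C(\ell+\log_+\kappa t).
\end{equation}
Let $K\ge K_0$ be the least integer such that $M_t$ has at least $J$ singular values in $[e^{-K},e^K]$. Then (ii) holds, and hence so does \eqref{eq.pot}.

\textbf{Case 2: $K=K_0$ and $\kappa t\le N$.} Then $K\le C\ell$ by \eqref{eq.K0}, and we are done.

\textbf{Case 3: $K>K_0$ or $\kappa t>N$.} We show that almost all the mass of both measures lies near $0$ and $\infty$, in the same proportions.

Let $k$ and $n_0$ be as in Lemma \ref{lem.gap} for $M_t$. If $K>K_0$, then $k<J$. Otherwise $K=K_0$ and $\kappa t>N$, and \eqref{eq.oleinik} and \eqref{eq.K0} give
\[
k\le2N\big(q_{M_t}(-2K)-q_{M_t}(2K)\big)\le4NE_*+\frac{4NK}{\kappa t}\le C\ell .
\]
Thus $k\le C\ell$ in both situations. Apply Lemma \ref{lem.gap} with $\eps=e^{-K/8}\sqrt{\hat t}$. Propositions \ref{prop.reg} and \ref{prop.wegner} transfer its conclusion to $U_{m_t}$, and \eqref{eq.pot} then transfers it to $U_{M_t}$. So for $\mu\in\{\mu_{M_t},\mu_{m_t}\}$, the hypothesis of Lemma \ref{lem.girko} holds with $\nu=\frac{n_0}N\delta_0$, $\cE=CK\ell/N$ and $\eps=Ce^{-K/8}$.

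Let $\psi$ be smooth and decreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
f_-(z)=\psi\Big(\frac{64\log|z|}K+2\Big),\qquad f_+(z)=\psi\Big(\frac{64\log|z|}K-1\Big).
\]
Then $\|\Delta f_\pm\|_{L^1}\le C/K$ and $\|f_\pm\|_\sharp\le Ce^{K/16}$. Hence $\int f_\pm\,d\mu=n_0/N+\mathcal O(\ell/N)$. Up to errors $\mathcal O(\ell/N)$, the measure $\mu$ therefore gives mass $n_0/N$ to $\{|z|\le e^{-K/64}\}$ and the remaining mass to $\{|z|\ge e^{K/64}\}$.

Green's formula gives $|f(z)-f(0)|\le C|z|\,\|f\|_\sharp$ and $|f(z)|\le C\|f\|_\sharp/|z|$. Since $e^{-K/64}\le N^{-3}$, we conclude that
\[
\int f\,d\mu=\frac{n_0}Nf(0)+\mathcal O\Big(\frac\ell N\|f\|_N\Big)
\]
for both measures. This completes the proof. \qed

\subsection{Proofs of the Corollaries}

Write $a_N=B_0^N$. Almost surely $\tr a_Na_N^*$ is bounded, so $\|a_N\|=\mathcal O(\sqrt N)$. Apply Theorem \ref{thm.main} conditionally on $a_N$, with $x=2\log N$. By the Borel--Cantelli lemma, in both corollaries we may replace $\mu_{a_NB(t)}$ by $\mu_{a_Nb(t)}$. The rest of the argument is deterministic.

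For fixed $h$, the operators $Q$ built from $a_N$ are uniformly bounded below, and converge in moments to the one built from $b_0$. So $S_{a_N}\to S_{b_0}$ pointwise. The convergence is locally uniform on $\mathcal H$, because these functions are $1$-Lipschitz.

\begin{proof}[Proof of Corollary \ref{cor.paths}]
By density we may assume $f\in C_c^2(\C)$. Use the characteristics of the pair $a_Nb(t)$, $b_0b(t)$, along which the difference $D_t$ is constant. Fix $K$ and $\eps$, and let $h=h(z,\eps|z|)$ with $z\in\Omega_K$. For $t\le t_1<\infty$, Lemma \ref{lem.flow} shows that the characteristic with $h_t=h$ starts in a fixed compact set. So $D_t(h)\to0$ uniformly in $t$ and $z$. By Proposition \ref{prop.wegner}, and since $\eps$ is arbitrary,
\[
U_{a_Nb(t)}-U_{b_0b(t)}\to0\quad\text{uniformly on }[t_0,t_1]\times\Omega_K.
\]
Apply Lemma \ref{lem.girko} and let $K\to\infty$.

Now let $\ker b_0=0$. Then $1-q_{b_0}$ is a continuous distribution function, so $q_{a_N}\to q_{b_0}$ uniformly on $\R$. For $t\ge T\ge1$, follow the characteristic back to time $t-T$. By Lemmas \ref{lem.flow} and \ref{lem.basic}(c), Proposition \ref{prop.wegner} and \eqref{eq.contract}, the oscillation of $U_{a_Nb(t)}-U_{b_0b(t)}$ on $\Omega_K$ is at most
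\[
C\eps+Ce^{-T/4}/\eps+C_{K,\eps,T}\sup_r|q_{a_N}-q_{b_0}| .
\]
Apply Lemma \ref{lem.girko}, and let $N\to\infty$, $T\to\infty$, $\eps\to0$ and $K\to\infty$, in this order. The interval $[t_0,T]$ is covered by the first part.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.small}]
Write $a=a_N$ and $t=t_N$. Fix $0\le\varphi\in C_c^\infty(\C)$, on which constants may depend, and put $\langle F\rangle=\int\varphi F$. It suffices to show that $\langle U_{ab(t)}-U_a(\cdot,\sqrt t)\rangle\to0$.

Let $s\le1$ and $\eta\le\frac12$. The function $F=U_{ab(s)}(\cdot,\eta)-\log\eta$ is nonnegative and subharmonic. By Jensen's inequality it is at most $C\log(1/\eta)$ on the support of $\varphi$. Since $\Delta F^2\ge2|\nabla F|^2$, we get $\langle|\nabla F|^2\rangle\le C\log^2(1/\eta)$.

At $h(z,\eta)$ we have $1-q=2z\partial_zF+\eta^2\tau(Q^{-1})$, and $0\le H^0\le1+|z|^2/\eta^2$. Integrating $\partial_sS=H$ gives
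\[
-Ct\log^2(1/\eta)\le\langle U_{ab(t)}(\cdot,\eta)-U_a(\cdot,\eta)\rangle\le Ct/\eta^2+Ct\log^2(1/\eta).
\]
Fix $\eps\in(0,1)$. Use the lower bound with $\eta=\eps\sqrt t$, together with Proposition \ref{prop.wegner}. Use the upper bound with $\eta=\sqrt t/\eps$. The result is
\[
\langle U_a(\cdot,\eps\sqrt t)\rangle-C\eps-o(1)\le\langle U_{ab(t)}\rangle\le\langle U_a(\cdot,\sqrt t/\eps)\rangle+C\eps^2+o(1).
\]

The function $n_a(z,\eta)=\eta\,\partial_\eta U_a(z,\eta)\in[0,1]$ increases with $\eta$. So for any fixed $\eta_0>0$ and large $N$, the two outer brackets differ by at most $2\log(1/\eps)\langle n_a(\cdot,\eta_0)\rangle$. As $N\to\infty$, we have $\langle n_a(\cdot,\eta_0)\rangle\to\langle n_{b_0}(\cdot,\eta_0)\rangle$. This tends to $0$ with $\eta_0$, because $U_{b_0}>-\infty$ almost everywhere. Letting $\eps\to0$ proves the first assertion.

Finally, $U_{a_N}(\cdot,\eta)\to U_{b_0}(\cdot,\eta)$ locally uniformly a.s.\ for each $\eta$, and $U_{b_0}(\cdot,\eta)\to U_{b_0}$ in $L^1_{\rm loc}$ as $\eta\downarrow0$. A diagonal argument, with the Borel--Cantelli lemma, gives a deterministic sequence $t_N^*\to0$ such that $U_{a_N}(\cdot,\sqrt{t_N^*})\to U_{b_0}$ in $L^1_{\rm loc}$ a.s. By monotonicity in $\eta$, the same holds for every $t_N\ge t_N^*$ that tends to $0$.
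\end{proof}

\appendix

\section{Neighbourhoods of Algebraic Sets}\label{app}

\subsection{Proof of Lemma \ref{lem.tube}}

Volumes of tubes around real algebraic sets are estimated in \cite{Lotz,BL}. We need a variant in which the set is complex and the random point is real. The \emph{degree} of an algebraic set will mean the sum of the degrees of its irreducible components. We use three standard facts \cite{Heintz}:
\begin{itemize}
\item degree is submultiplicative under intersection;
\item it does not increase on passing to the closure of a linear image;
\item a proper algebraic set of degree $D$ lies in a hypersurface of degree at most $D$.
\end{itemize}
We also use the Carbery--Wright inequality \cite[Theorem 8]{CW}. It states that a nonzero real polynomial $P$ of degree $d$ in Gaussian variables satisfies $\P(|P|\le\eps^d\,\E|P|)\le Cd\eps$.

\begin{lemma}\label{lem.gauss}
Let $Z\subset\C^n$ be algebraic, with codimension at least $c$ and degree at most $D$. If $\xi$ is a standard Gaussian vector in $\R^n$, then
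\[
\P(\dist(\xi,Z)\le\delta)\le(CD^3\sqrt n\,\delta)^c .
\]
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Let $P\ne0$ be a polynomial of degree at most $D$ that vanishes on $Z$. Let $y$ be an independent copy of $\xi$, and put $e=y/|y|$.

Suppose that $\dist(x,Z)\le\delta$ and $P(x)\ne0$. We claim that, with probability at least $\frac12$, the polynomial $s\mapsto P(x+se)$ has a complex zero with $|s|\le CD^2\sqrt n\,\delta$. Expand $P(x+u)/P(x)=1+\sum_jP_j(u)$ into homogeneous parts. This expression vanishes at some $|u|\le\delta$, and there $|P_j(u)|\ge2^{-j}$ for some $j$. So the coefficients of $P_j$ have $\ell^2$ norm at least $(2\delta)^{-j}$. Projecting onto the Hermite polynomials of degree $j$ gives $\E|P_j(y)|^2\ge(2\delta)^{-2j}$. By the Carbery--Wright inequality, $|P_j(y)|\ge(CD\delta)^{-j}$ with probability at least $\frac34$. On the other hand, $|P_j(y)|\le(D/s_0)^j$, where $s_0$ is the least modulus of a zero of $s\mapsto P(x+sy)$. Since $|y|\le2\sqrt n$ with probability at least $\frac34$, the claim follows.

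Let $\pi$ be the orthogonal projection onto $e^\perp$. By the claim, $\frac12\P(\dist(\xi,Z)\le\delta)$ is at most the probability that both of the following occur:
\begin{itemize}
\item $\dist(\pi\xi,\overline{\pi Z})\le\delta$;
\item $P$ has a zero on the line $\pi\xi+\C e$ within distance $CD^2\sqrt n\,\delta$ of $\xi$.
\end{itemize}
Given $e$ and $\pi\xi$, the line a.s.\ contains at most $D$ zeros, and $\langle\xi,e\rangle$ is a standard Gaussian. So the second event has conditional probability at most $CD^3\sqrt n\,\delta$. The induction hypothesis bounds the first, since $\overline{\pi Z}$ has codimension at least $c-1$ in $e^\perp$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.tube}]
Take $c$ generic linear combinations of the equations of $Z$. In $\GL$ they define a set of codimension at least $c$ that contains $Z$. Its closure $Z'$ has degree at most $N^c$.

We may assume $r\le\sqrt s$. Put $u=\min(r,s)$ and $\eps=r/\sqrt u$, so that $\sqrt u\le\eps\le(r/\sqrt s)^{1/2}$. Write $B(s)=g_1g_2$, where $g_2$ is the multiplicative increment over the last $u$ units of time. Let $W'$ be the corresponding increment of $W$. By \eqref{eq.mom}, outside an event of probability $C_c(N\eps)^{c/2}$,
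\[
\|g_2\|\le2,\qquad\|g_2-I-W'\|\le\sqrt{\eps u}.
\]
If also the event in the lemma occurs, then $\|g_1^{-1}\|\le4$, and so $\dist(I+W',g_1^{-1}Z')\le5\sqrt{\eps u}$.

Condition on $g_1$ and on the driving process $Y$. Up to a translation, $W'$ is $e^{i\theta}\alpha_+\sqrt{u/N}\sum_j\xi_je_j$. Here $\xi$ is standard Gaussian in $\R^{N^2}$, $(e_j)$ is an orthonormal basis of the Hermitian matrices, and $\alpha_+\ge2^{-1/2}$. Thus $\xi$ lies within $CN\sqrt\eps$ of an affine image of $Z'$. By Lemma \ref{lem.gauss}, this has probability at most $N^{C_c}\eps^{c/2}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem.det}}

If $g\in Z_0$, then $gM$ has linearly independent eigenvectors $v_1,\dots,v_k$ with eigenvalues $z_1,\dots,z_k$. The lines $\C v_j$ depend on $k(N-1)$ parameters, and they impose $kN$ independent linear conditions on $g$. So $Z_0$ is $k$-thin.

Put $G=(I+M^*M)^{-1/2}$ and $F=MG$, so that $\|Fy\|^2+\|Gy\|^2=\|y\|^2$. Since $\|G\|\le1$, the hypothesis provides unit vectors $y_j$ with
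\[
\|(gF-z_jG)y_j\|\le\delta .
\]
Let $Y_d$ be the matrix with columns $y_1,\dots,y_d$, let $\mathsf Z_d=\diag(z_1,\dots,z_d)$, and let $s_d$ be the least singular value of $GY_d$. Then $gFY_d=GY_d\mathsf Z_d+\mathcal O(\delta)$. Also $s_1\gtrsim\Theta^{-1}$, because $1\le\|Fy_1\|+\|Gy_1\|\lesssim\Theta s_1+\delta$.

\textbf{Step 1: independent vectors.} We claim that
\begin{align}
s_k\ge C\Theta\delta&\ \Longrightarrow\ \dist(g,Z_0)\lesssim\Theta\delta/s_k,\label{eq.A1}\\
s_d\ge C\Theta\delta&\ \Longrightarrow\ \sigma_{\min}(Y_{d+1})\gtrsim\Theta^{-2}s_d.\label{eq.A2}
\end{align}
For \eqref{eq.A1}, note that $\sigma_{\min}(FY_k)\gtrsim s_k/\Theta$. So a perturbation $g'$ of $g$ of the stated size satisfies $g'FY_k=GY_k\mathsf Z_k$, and then $g'\in Z_0$.

For \eqref{eq.A2}, let $\alpha=(\alpha',\alpha_{d+1})$ be a unit vector and $y=Y_{d+1}\alpha$. Then
\[
(gF-z_{d+1}G)y=GY_d(\mathsf Z_d-z_{d+1})\alpha'+\mathcal O(\delta).
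\]
Thus $s_d\|\alpha'\|\lesssim\Theta^2\|y\|+\Theta\delta$. Since $|\alpha_{d+1}|\lesssim\|y\|+\|\alpha'\|$, this proves \eqref{eq.A2}.

If $\|M\|\le\Theta$, then $G\ge(2\Theta)^{-1}$, and \eqref{eq.A2} gives $s_{d+1}\gtrsim\Theta^{-3}s_d$ inductively. Part (a) now follows from \eqref{eq.A1}. In part (b), the first alternative follows from \eqref{eq.A1} if $s_k\ge\delta^{1/4}$. Assume from now on that $s_k<\delta^{1/4}$.

\textbf{Step 2: an almost singular pencil.} For $d\ge0$ define
\[
e_d=\min_{\dim\cY=d+1,\ \dim\cV=d}\ \max\big\{\|P_\cV^\perp gF|_\cY\|,\ \|P_\cV^\perp G|_\cY\|\big\},
\]
where $P_\cV$ denotes orthogonal projection. Note that $e_0\ge\frac13$.

There is $1\le d<k$ with $s_d\ge\delta^{d/4k}$ and $s_{d+1}<\delta^{(d+1)/4k}$. Take $\cY$ to be the range of $Y_{d+1}$, and $\cV$ the span of the top $d$ left singular vectors of $GY_{d+1}$. By \eqref{eq.A2},
\[
e_d\lesssim\Theta^3(s_{d+1}+\delta)/s_d,\qquad\text{so that}\qquad e_d\le\delta^{1/5k}.
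\]

Define $\gamma_0$ by $\gamma_0^{4^k}=\delta^{1/5k}$. Redefine $d$ as the least index with $e_d\le\gamma_0^{4^d}$, and put $\gamma=\gamma_0^{4^{d-1}}$. Then $1\le d<k$, $e_{d-1}>\gamma$ and $e_d\le\gamma^4$. Let $\cY,\cV$ attain $e_d$.

We claim that both maps $P_\cV gF|_\cY$ and $P_\cV G|_\cY$ have $d$th singular value at least $\gamma/2$. Suppose that one of them has $d$th singular value $\sigma$. Let $\cV'\subset\cV$ be the span of its top $d-1$ left singular vectors. The other map sends some $d$-dimensional subspace $\cY'\subset\cY$ into $\cV'$. The pair $\cY',\cV'$ shows that $e_{d-1}\le\sigma+e_d$, which proves the claim.

\textbf{Step 3: an exactly singular pencil.} Obtain $F_d$ and $G_d$ from $F$ and $G$ by setting to zero all singular values that are at most $\gamma^2$. Their kernels are orthogonal spectral subspaces of $M^*M$. Since $\gamma^2<(2\Theta)^{-1}$, the dimensions of these kernels add up to at most $N-J$. Define
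\[
Z_d=\{g'\in\GL:\det(g'F_d-zG_d)=0\text{ for all }z\}.
\]

The two maps of Step 2 have nontrivial kernels. So $\cY$ contains unit vectors $y',y''$ with $\|Fy'\|,\|Gy''\|\le2\gamma^4$. They lie within $2\gamma^2$ of $\ker F_d$ and $\ker G_d$ respectively, and are therefore almost orthogonal. Hence there is a linear map $T:\cY\to\C^N$, within $\mathcal O(\gamma^2)$ of the inclusion, with $F_dTy'=0$ and $G_dTy''=0$.

The maps $gF_dT$ and $G_dT$ have rank at most $d$, and they are within $\mathcal O(\gamma^2)$ of the two maps of Step 2. So they have rank exactly $d$, and their ranges make an angle $\mathcal O(\gamma)$ with $\cV$. Some unitary matrix $u=I+\mathcal O(\gamma)$ carries the first range onto the second. For every $z$, the matrix $ugF_d-zG_d$ maps the $(d+1)$-dimensional space $T\cY$ into a $d$-dimensional space. Thus $ug\in Z_d$, and
\[
\dist(g,Z_d)\lesssim\gamma_0,\qquad\text{so that}\qquad\dist(g,Z_d)\le\delta^\beta\ \text{ with }\ \beta=\frac1{10k\,4^k}.
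\]

\textbf{Step 4: codimension.} For $g'\in Z_d$, choose a nonzero polynomial null vector $\sum_{j=0}^nx_jz^j$ of the pencil $g'F_d-zG_d$, of least degree $n$. Then
\[
x_0\in\ker F_d,\qquad x_n\in\ker G_d,\qquad g'F_dx_j=G_dx_{j-1}\quad(1\le j\le n).
\]
We have $n\ge1$, because the two kernels are orthogonal. By minimality of $n$, the vectors $F_dx_1,\dots,F_dx_n$ are linearly independent \cite[Chapter XII, \S3]{Gantmacher}. Up to scaling, the tuple $(x_0,\dots,x_n)$ depends on at most $(N-J)+(n-1)N-1$ parameters. It imposes $nN$ independent linear conditions on $g'$. So $Z_d$ has codimension greater than $J$, and it is $J$-thin. \qed

\end{document}
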